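\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\crefname{question}{Question}{Questions}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Tied Shortest Paths and Bounded Integer Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a digraph and a list of requested paths, one may look for positive arc weights under which as many of these paths as possible are shortest.
We study how many bits the weights need if they must be integers and only a fraction $\delta$ of the optimum has to be reached.
On $n$ vertices, $O(n^2)$ bits always suffice.
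Lin showed that $n^{2-o(1)}$ bits can be necessary for every fixed $\delta>0$, and asked whether the subpolynomial loss can be removed.

We prove three lower bounds.
For fixed $\delta>0$, one can need $\Omega(n^2/\log^8 n)$ bits, so the loss is at most polylogarithmic.
For $\delta\ge 1-1/(640\log n)$, the worst case is exactly $\Theta(n^2)$ bits.
Finally, integer weights of polynomial size may reach only a $\mathrm{polylog}(n)/n$ fraction of the optimum, which is tight up to the polylogarithmic factor.
All our instances are undirected and have rational solutions in $[1,n^2]$: the large integers are forced by divisibility.
Whether any loss is needed for fixed $\delta<1$ remains open.
\end{abstract}

\section{Introduction}

A weight function on a digraph determines which paths are shortest.
The inverse problem starts from a list of paths, called \emph{requests}, and asks for weights that make them shortest.
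The weight functions that do so are described by homogeneous linear inequalities.
Hence, if there is a real solution, there is also an integral one, but its entries may be huge.
This matters in shortest path routing, where the weights are integers with a fixed number of bits.

A natural response to huge weights is to give up some requests.
We pursue two questions about this trade-off.
How many bits can be saved by keeping only a fixed fraction of the requests?
Conversely, which fraction can be kept if the weights have to be small?

\subsection{Weights for a fraction of the requests}

Let $b_\delta(n)$ be the number of bits per weight needed, in the worst case on $n$ vertices, to satisfy a $\delta$ fraction of the optimal number of requests.
As in \cite{Lin}, a request is satisfied also when it ties with other paths.
Lin \cite[Thm.~4.1]{Lin} proved that for fixed $0<\delta<1$
\begin{equation}\label{eq:lin}
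n^2\, 2^{-O_\delta(\log n/\sqrt{\log\log n})}\ \le\ b_\delta(n)\ \le\ O(n^2)\, ,
\end{equation}
and improved the lower bound to $n^2\,2^{-O(\sqrt{\log n})}$ for constants $\delta$ very close to $1$.
His paper asks whether the loss in \eqref{eq:lin} can be removed, or whether $o(n^2)$ bits always suffice.

We reduce the loss to a power of $\log n$ for every fixed $\delta>0$ (\cref{thm:fraction}).
The same theorem covers fractions that shrink polynomially in $n$.
We remove the loss completely when the discarded fraction is at most $1/(640\log n)$ (\cref{thm:few}).
We do not remove it for fixed $\delta<1$, so our answer to Lin's question is only up to a polylogarithmic factor.
For the converse question, weights of size $n$ always reach a $1/n$ fraction of the optimum.
We show that weights of polynomial, and even quasipolynomial, size can improve on this by at most a polylogarithmic factor (\cref{thm:bounded}).

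The lower bound in \eqref{eq:lin} comes from one long chain of doublings, which has to survive the deletion of requests.
We use many short chains instead.
Each has $O(\log n)$ steps and forces a certain sum of two weights to be divisible by its own prime.
The surviving chains force many of these sums to coincide, and the common value is then divisible by the product of the primes.
In this way the contributions of the chains add up, although none of them passes its result on to another.

\subsection{Related work}

Inverse shortest path problems go back at least to Burton and Toint \cite{BT}.
Their role in routing is discussed in \cite{BAG}, and Bley \cite{Bley} proved that small integer weights inducing prescribed unique shortest paths are hard to approximate.
Bodwin \cite{Bod} studied which path systems can be systems of unique shortest paths.

Bernstein, Bodwin and Wein \cite{BBW} showed that preserving all shortest paths of a graph can require an exponential ratio between the largest and the smallest weight.
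Wang and Wein \cite{WW} gave an exponential lower bound for integer weights on acyclic graphs.
The closest work is that of Lin \cite{Lin}, who determined the worst case for $\delta=1$ to be $\Theta(n^2)$ bits and proved \eqref{eq:lin}.
He also gives an instance with scored requests whose optimum drops from $2274$ to $2273$ when the weights are capped at $2^{63}-1$.

We take several devices from \cite{Lin}.
Four tied routes into a sink force two distance differences to be equal, three roots turn vertices into points of a plane, a cycle of length two supplies a nonzero value, and quadratic weights let many rows share their sinks.
Lin also joins local requests into long paths to handle small $\delta$.
Isolating straight lines in a layered graph by convex weights is familiar from distance preservers \cite{CE}.
Adding coordinates with three families of parallel lines is a classical construction in the style of von Staudt, and multiplying the effect of small components by giving them coprime periods is a standard trick for unary automata \cite{Chr}.
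Our additions are the use of divisibility in this problem, the value shared between the chains, and the random assignment of routes in \cref{sec:most}.

\subsection{Outline of the paper}

In \cref{sec:requests}, we fix the model and build a gadget that forces divisibility by a given number.
In \cref{sec:few}, we pack as many gadgets as possible into a graph, which handles $\delta$ close to $1$.
In \cref{sec:most}, we send each request through many gadgets, so that some of them survive even when most requests are discarded.
\Cref{sec:discussion} collects the remaining questions.

\section{Path requests}\label{sec:requests}

\subsection{Basics}

\subsubsection{Terminology}

Logarithms are binary unless written $\ln$.
An \emph{instance} consists of a simple digraph and a nonempty set of simple paths in it, the \emph{requests}, with at most one request for each ordered pair of distinct end vertices.
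A positive weight function $w$ on the arcs \emph{satisfies} a request if this path is a shortest path between its ends, possibly one of several.
We write $\OPT$ for the largest number of requests satisfied by a positive real weight function.
The \emph{bit length} of a positive integral weight function $w$ is $\lceil\log(1+\max_e w(e))\rceil$.

\begin{definition}
For $0<\delta\le 1$, let $b_\delta(n)$ be the least $\beta$ such that every instance on $n$ vertices has a positive integral weight function of bit length at most $\beta$ satisfying at least $\delta\cdot\OPT$ requests.
Conversely, let $f_\beta(n)$ be the largest $\delta$ with $b_\delta(n)\le\beta$.
\end{definition}

All graphs that we construct are undirected, and we regard an edge as two opposite arcs.
We call an instance on $n$ vertices \emph{tame} if its graph is undirected and some symmetric rational weight function with values in $[1,n^2]$ satisfies all of its requests.
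In our lower bounds, the integer weights of two opposite arcs are allowed to differ.
The bounds therefore hold in both the directed and the undirected model.
We add isolated vertices whenever a construction has fewer than $n$ vertices.

\subsubsection{Upper bounds}

The requests satisfied by an optimal real weight function can also be satisfied by integer weights of bit length $O(n^2)$, see \cite[Thm.~1.1]{Lin}.
Thus $b_\delta(n)=O(n^2)$ for all $\delta$.
At the other end of the range we have the following simple bound, which is implicit in the same theorem.

\begin{proposition}\label{prop:oneroot}
For every integer $\beta\ge\log(n+1)$ we have $f_\beta(n)\ge 1/n$.
\end{proposition}
\begin{proof}
Take an optimal real weight function.
Some vertex $s$ is the start of at least $\OPT/n$ satisfied requests.
Number the vertices by a bijection $\pi$ onto $\{1,\dots,n\}$, in order of nondecreasing distance from $s$.
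An arc $(u,v)$ on a shortest path from $s$ has $\pi(u)<\pi(v)$, and we give it the new weight $\pi(v)-\pi(u)$.
All other arcs get weight $n$.
Now every path from $s$ to $v$ has weight at least $\pi(v)-\pi(s)$, with equality for the chosen requests.
\end{proof}

\subsection{A gadget for divisibility}

Fix integers $k\ge1$ and $2\le q\le 2^k$, and put $t=2k$.
Reading the binary expansion of $q$ from the left gives a sequence
\[
a_0=1,\ a_1,\ \dots,\ a_t=q\qquad\text{with}\qquad a_i-a_{i-1}\in\{0,1,a_{i-1}\}\, .
\]
We build a graph $\Gamma_q$ that carries out this computation.

The graph has three \emph{roots} $g_1,g_2,g_3$, and \emph{middle vertices} arranged in columns $0,\dots,t$.
Column $0$ consists of $o_0$ and $p_0$, and column $i\ge1$ consists of $o_i,e_i,l_i,r_i,p_i$.
We use the additional names $e_0=p_0$, $o=o_t$ and $z=p_t$.
For $i\ge 1$, let $h_i$ be $o_i$ if $a_i=a_{i-1}$, let it be $e_i$ if $a_i=a_{i-1}+1$, and let it be $p_{i-1}$ otherwise.

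A \emph{test} $(g,g';v,v')$ consists of two roots and two middle vertices.
The tests of $\Gamma_q$ are $(g_1,g_3;p_0,o_0)$ and, for $i=1,\dots,t$,
\begin{align}
&(g_1,g_2;o_i,o_{i-1}), &&(g_1,g_3;o_i,o_{i-1}), &&(g_1,g_2;e_i,e_{i-1}), \label{eq:copy}\\
&(g_1,g_2;l_i,o_i), &&(g_2,g_3;l_i,p_{i-1}), \label{eq:l}\\
&(g_1,g_3;r_i,l_i), &&(g_1,g_2;r_i,h_i), \label{eq:r}\\
&(g_1,g_3;p_i,o_i), &&(g_2,g_3;p_i,r_i). \label{eq:p}
\end{align}

Every root is adjacent to every middle vertex.
Each test has its own \emph{sink} $\tau$, adjacent to its two middle vertices $v$ and $v'$.
Two more sinks $\tau_o$ and $\tau_z$ are adjacent only to $o$ and only to $z$, respectively.
We call all these edges \emph{long}.
Finally, there are two \emph{short} edges, $g_1g_2$ and $oz$.

The \emph{routes} of $\Gamma_q$ are the four paths $g\,v\,\tau$, $g\,v'\tau$, $g'v\,\tau$, $g'v'\tau$ for each test, together with
\begin{equation}\label{eq:unit}
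g_1\,o\,z\,\tau_z,\qquad g_2\,z\,o\,\tau_o,\qquad g_1\,g_2\,z\,\tau_z,\qquad g_2\,g_1\,o\,\tau_o\, .
\end{equation}
In total, there are $10k+2$ middle vertices, $18k+3$ sinks and
\[
K:=72k+8
\]
routes.
The \emph{round trip} of an edge $uv$ under $w$ is $w(u,v)+w(v,u)$.

\begin{lemma}\label{lem:divisible}
Let $G$ be a graph containing $\Gamma_q$, and let $w$ be a positive integral weight function on the arcs of $G$ for which all routes of $\Gamma_q$ are shortest paths.
Then the two short edges have the same round trip, and it is divisible by $q$.
\end{lemma}
\begin{proof}
Let $d$ be the distance function of $w$.
Subpaths of shortest paths are shortest, so for a test $(g,g';v,v')$ with sink $\tau$ we have
\[
d(g,v)+w(v,\tau)=d(g,v')+w(v',\tau),\qquad d(g',v)+w(v,\tau)=d(g',v')+w(v',\tau)\, .
\]
Subtracting shows that $d(g,\cdot)-d(g',\cdot)$ has the same value at $v$ and $v'$.
Give each middle vertex the integer coordinates
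\begin{align*}
X(v)&=d(g_1,v)-d(g_2,v)-d(g_1,o_0)+d(g_2,o_0)\, ,\\
Y(v)&=d(g_1,v)-d(g_3,v)-d(g_1,o_0)+d(g_3,o_0)\, .
\end{align*}
A test with roots $(g_1,g_2)$, $(g_1,g_3)$ or $(g_2,g_3)$ says that its middle vertices agree in $X$, in $Y$ or in $Y-X$, respectively.

Put $\mu=X(p_0)$.
By \eqref{eq:copy}, every $o_i$ lies at $(0,0)$ and every $e_i$ has $X(e_i)=\mu$.
We show by induction that $p_i$ lies at $(a_i\mu,0)$.
For $i=0$, this follows from the first test.
For $i\ge1$, the induction hypothesis and the choice of $h_i$ give $X(h_i)=(a_i-a_{i-1})\mu$.
Then \eqref{eq:l} places $l_i$ at $(0,-a_{i-1}\mu)$, and \eqref{eq:r} places $r_i$ at $((a_i-a_{i-1})\mu,-a_{i-1}\mu)$.
Hence $Y(r_i)-X(r_i)=-a_i\mu$, and \eqref{eq:p} places $p_i$ at $(a_i\mu,0)$.
In particular, $X(z)-X(o)=q\mu$.

The four routes in \eqref{eq:unit} give
\begin{align*}
d(g_1,z)&=d(g_1,o)+w(o,z), & d(g_2,o)&=d(g_2,z)+w(z,o),\\
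d(g_1,z)&=w(g_1,g_2)+d(g_2,z), & d(g_2,o)&=w(g_2,g_1)+d(g_1,o).
\end{align*}
Adding the equations in the first line shows that the round trip of $oz$ equals $X(z)-X(o)$.
Adding those in the second line shows the same for $g_1g_2$.
Both round trips therefore equal $q\mu$.
\end{proof}

Over the rationals, the routes need only small weights.
We call a path from a root to a sink \emph{forward} if it has exactly two long edges.

\begin{lemma}\label{lem:rational}
There are symmetric rational weights $\omega$ on $\Gamma_q$ with values in $[1,4]$ such that both short edges have weight $1$, every route has weight at most $8$, and every route is shortest among the forward paths with the same ends.
\end{lemma}
\begin{proof}
Assign coordinates $(\xi,\eta)\in[0,2]\times[-2,0]$ to the middle vertices by
\[
o_i=(0,0),\quad e_i=\tfrac2q(1,0),\quad p_i=\tfrac2q(a_i,0),\quad l_i=\tfrac2q(0,-a_{i-1}),\quad r_i=\tfrac2q(a_i-a_{i-1},-a_{i-1})\, ,
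\]
and put
\[
\omega(g_1v)=1+\tfrac12\xi(v),\qquad \omega(g_2v)=2-\tfrac12\xi(v),\qquad \omega(g_3v)=1+\tfrac12\xi(v)-\eta(v)\, .
\]
For the root pairs $(g_1,g_2)$, $(g_1,g_3)$ and $(g_2,g_3)$, the difference $\omega(gv)-\omega(g'v)$ equals $\xi-1$, $\eta$ and $1+\eta-\xi$, respectively.
By the choice of coordinates, it has the same value at the two middle vertices of each test $(g,g';v,v')$.
For the sink $\tau$ of this test, set $\omega(v\tau)=5-\omega(gv)$ and $\omega(v'\tau)=5-\omega(gv')$.
The two routes from $g$ then have equal weight, and so do the two routes from $g'$.
The short edges and the edges at $\tau_o$ and $\tau_z$ get weight $1$.

We have $|\omega(g_1v)-\omega(g_2v)|\le1$ for all $v$, and $|\omega(go)-\omega(gz)|=1$ for all roots $g$.
So bypassing a short edge never makes a forward path longer, and it suffices to compare with paths of two edges.
For the sink of a test, these paths are exactly the two tied routes.
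The routes in \eqref{eq:unit} have weight $3$, as do their competitors $g_1\,z\,\tau_z$ and $g_2\,o\,\tau_o$.
\end{proof}

\begin{example}
For $k=2$ and $q=3$, we can use the sequence $1,2,3,3,3$.
Under $\omega$, the short edges have round trip $2$, and $p_0$ lies at $(\frac23,0)$.
Under integer weights, $p_0$ has to be a lattice point, so the round trip must be a multiple of $3$.
\end{example}

\subsection{Combining gadgets}

Gadgets that share a short edge share its round trip.
This is how we multiply their moduli.

\begin{lemma}\label{lem:combine}
Let $n\ge4$, and let a graph contain $N\ge1$ gadgets $\Gamma_q$ for distinct primes $q>n$.
Suppose that their edges $g_1g_2$ come from a set of $n_1$ edges, that their edges $oz$ come from a set of $n_2$ other edges, and that no two gadgets share both short edges.
Then every positive integral weight function that makes all their routes shortest has bit length at least
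\[
\frac{N^2}{2n_1n_2}\,\log n\, .
\]
\end{lemma}
\begin{proof}
Form a simple bipartite graph whose nodes are the $n_1+n_2$ short edges, with one link for each gadget.
Suppose that its $i$-th component has $N_i$ links, and $x_i$ and $y_i$ nodes on the two sides.
Let $F=\max_iN_i\ge1$.
Since $N_i\le x_iy_i$, the Cauchy--Schwarz inequality gives
\[
N=\sum_iN_i\le\sqrt F\,\sum_i\sqrt{x_iy_i}\le\sqrt{Fn_1n_2}\, .
\]
By \cref{lem:divisible}, all short edges of a component with $F$ links have the same round trip, and it is divisible by $F$ distinct primes larger than $n$.
Hence some weight is at least $n^F/2$.
The bit length is at least $F\log n-1\ge\frac12F\log n$.
\end{proof}

By Chebyshev's estimate, there are at least $n^2$ primes between $n+1$ and $n^3$ when $n$ is large.
So $k=\lceil3\log n\rceil$ provides enough moduli for up to $n^2$ gadgets.

\section{Discarding few requests}\label{sec:few}

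A gadget has $\Theta(\log n)$ routes and contributes $\Theta(\log n)$ bits.
To reach $\Omega(n^2)$ bits, we fit $\Theta(n^2/\log n)$ gadgets into a graph on $n$ vertices.

\begin{theorem}\label{thm:few}
We have $b_\delta(n)=\Theta(n^2)$, uniformly for $1-\frac{1}{640\log n}\le\delta\le1$.
The lower bound holds for tame instances.
\end{theorem}
\begin{proof}
Only the lower bound needs a proof.
Let $n$ be large, and put
\[
k=\lceil3\log n\rceil,\qquad J=\Bigl\lfloor\frac{n}{260(2k+1)}\Bigr\rfloor,\qquad S=(2k+1)J\, .
\]
We use $S$ rows of three roots and $S$ columns of five middle vertices, both numbered $0,\dots,S-1$.
The columns are split into $J$ blocks of $2k+1$ consecutive columns.
For each row and each block, we place a gadget $\Gamma_q$ on these roots and columns, with its own prime $n<q\le n^3$.
The gadgets of a row share the edge $g_1g_2$, and those of a block share the edge $oz$.

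It remains to place the sinks.
The neighbors of a sink of a gadget lie in columns $u$ and $u'$ with $u\le u'\le u+1$, and we call $\{u,u'\}$ its \emph{span}.
At most seven sinks of a gadget have the same span, and we number them from $1$ to $7$.
The \emph{type} of a sink consists of this number, the difference $u'-u$ and the parity of $u$.
If the gadget is in row $s$, the \emph{position} of the sink is $u+u'-s$.
We identify all sinks with the same type and position, and attach two leaves to each resulting vertex.
There are $28$ types and fewer than $3S$ positions, so the graph has at most $3S+5S+3\cdot28\cdot3S=260S\le n$ vertices.

Two spans of the same type are equal or disjoint, and the span and the position determine the row.
Consequently, the sinks that we identify have pairwise disjoint spans and lie in different rows.

The requests are the routes of all gadgets, each extended to a leaf of its sink.
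At most two routes have the same root and sink, and we send them to different leaves.
Thus there is at most one request for each ordered pair.

\smallskip

We now satisfy all requests.
Let $H=26S^2$, and let $\omega$ be the weights from \cref{lem:rational}.
A long edge $e$ gets weight $H+9\varphi(e)+\omega(e)$.
Here $\varphi(e)=(u-s)^2$ if $e$ joins row $s$ to column $u$, and $\varphi(e)=(x-u)^2$ if $e$ joins column $u$ to a sink at position $x$.
All other edges get weight $1$.
Since $\varphi(e)\le S^2$ on every long edge, all weights lie in $[1,n^2]$, and each route has weight at most $2H+18S^2+8\le3H$.

Consider a route in row $s$ whose sink has span $\{u,u'\}$ and position $x=u+u'-s$.
A competing path with at least three long edges has weight at least $3H$.
A competing path with two long edges visits a single column $\tilde u$, and the values of $\varphi$ on it add up to
\[
(\tilde u-s)^2+(x-\tilde u)^2=\tfrac12(x-s)^2+\tfrac12(2\tilde u-u-u')^2\, .
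\]
This integer is minimal exactly for $\tilde u\in\{u,u'\}$.
For any other column, the path pays at least $9$ more than the route through $\varphi$, and saves at most $8$ through $\omega$.
For $\tilde u\in\{u,u'\}$, the disjointness of the spans shows that it is a forward path in the gadget of the route.
By \cref{lem:rational}, it is not shorter.
So the instance is tame.

\smallskip

Finally, let an integral weight function satisfy a $\delta$ fraction of the $KSJ$ requests.
As $K\le320\log n$, at most $SJ/2$ requests fail.
So all routes are shortest in at least $SJ/2$ gadgets.
By \cref{lem:combine} with $n_1=S$ and $n_2=J$, the bit length is at least $\frac18SJ\log n=\Omega(n^2)$.
\end{proof}

\section{Discarding most requests}\label{sec:most}

In the previous construction, deleting one request per gadget destroys all gadgets.
We now let each request pass through many layers of gadgets and use one route in each layer.
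If the routes are assigned at random, a large set of requests cannot avoid a route of most gadgets in all layers at once.

\subsection{A covering lemma}

\begin{lemma}\label{lem:cover}
Let $\mathcal P_1,\dots,\mathcal P_R$ be partitions of a finite set $\Lambda$, each with at most $N$ classes.
Let $K\ge2$ and $m$ be integers with
\[
4KN\ln(K+1)\le m\le|\Lambda|\qquad\text{and}\qquad R\ge4K\ln\frac{2e|\Lambda|}{m}\, .
\]
Then there are colorings $\theta_1,\dots,\theta_R\colon\Lambda\to\{1,\dots,K\}$ with the following property.
For every $E\subseteq\Lambda$ of size $m$, there is an index $j$ such that more than $m/2$ elements of $E$ lie in classes $D\in\mathcal P_j$ with $\theta_j(D\cap E)=\{1,\dots,K\}$.
\end{lemma}
\begin{proof}
Choose all colors independently and uniformly, and fix $E$ and $j$.
If the conclusion fails for them, we can label some classes of $\mathcal P_j$ with a color each, such that the labeled classes contain at least $m/2$ elements of $E$ and none of these elements has the color of its class.
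There are at most $(K+1)^N$ labelings.
So the probability of failure is at most
\[
(K+1)^N\Bigl(1-\frac1K\Bigr)^{m/2}\le\exp\Bigl(N\ln(K+1)-\frac m{2K}\Bigr)\le e^{-m/(4K)}\, .
\]
These events are independent for different $j$.
Hence $E$ fails for all $j$ with probability at most $e^{-Rm/(4K)}\le(2e|\Lambda|/m)^{-m}$.
There are at most $(e|\Lambda|/m)^m$ sets $E$, so some set fails with probability at most $2^{-m}<1$.
\end{proof}

\subsection{The layered graph}

Let $k,R,M,C$ be positive integers, and put $B=MC$ and $T=5RB$.
Every vertex has a \emph{level} in $\{0,\dots,4R\}$ and a \emph{position} in $\{0,\dots,T-1\}$.
Levels divisible by $4$ have one vertex per position, called a \emph{hub}.
For $j=1,\dots,R$, \emph{layer $j$} consists of the levels $4j-3$, $4j-2$ and $4j-1$.
At each position, these levels hold the three roots, the $10k+2$ middle vertices and the $18k+3$ sinks of a gadget, respectively.
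The number of vertices is
\begin{equation}\label{eq:size}
(R+1)T+RT(28k+8)\le190\,kR^2B\, .
\end{equation}

A \emph{cell} is a pair $(s,c)$ of nonnegative integers with $c<C$ and $s+2c<T$.
Fix a modulus $2\le q_{s,c}\le2^k$ for each cell.
In each layer, we place a copy of $\Gamma_{q_{s,c}}$ on the roots at position $s$, the middle vertices at position $s+c$ and the sinks at position $s+2c$.
The short edges at a position are shared by all gadgets using it.
A long edge belongs to only one gadget, since the positions of its ends determine the cell.

The requests are indexed by the set of \emph{lines}
\[
\Lambda=\{0,\dots,RB-1\}\times\{0,\dots,B-1\}\, .
\]
For a line $\lambda=(x,b)$, put $c=\lfloor b/M\rfloor$ and $x_j=x+j(2b+2c)$, so that $x_R<T$.
In layer $j$, the line belongs to the cell $(x_{j-1}+b,\,c)$.
This defines a partition $\mathcal P_j$ of $\Lambda$ into at most $TC$ classes.
Each class has at most $M$ lines, because a cell and a value of $b$ determine $x$.

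Now let $\theta_1,\dots,\theta_R\colon\Lambda\to\{1,\dots,K\}$ be any colorings, and number the routes of each gadget from $1$ to $K$.
In layer $j$, the line $\lambda$ uses route number $\theta_j(\lambda)$ of the gadget of its cell.
We add an edge from the hub at level $4j-4$ and position $x_{j-1}$ to the root of this route, and an edge from its sink to the hub at level $4j$ and position $x_j$.
We call these edges \emph{connectors}.
The positions of the two ends of a connector differ by $b$, and they determine $\lambda$.
So two positions on consecutive levels are joined by at most one connector.

The request of $\lambda$ is the path formed by its connectors and routes.
It runs from position $x$ on level $0$ to position $x_R$ on level $4R$.
Since $2b+2c$ is strictly increasing in $b$, different lines have different pairs of ends.

\begin{lemma}\label{lem:layered}
For all moduli and colorings, there are symmetric rational weights in $[1,57R^2B^2]$ that satisfy all $RB^2$ requests.
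\end{lemma}
\begin{proof}
We count connectors as long edges and put $\omega=0$ on them.
The \emph{displacement} $y(e)\ge0$ of a long edge $e$ is the position of its end on the higher level minus that of its other end.
Writing $y=y(e)$, we set
\[
\varphi(e)=\begin{cases}y^2&\text{if $e$ is a connector,}\\ My(y+1)-y&\text{if $e$ belongs to a gadget.}\end{cases}
\]
In both cases $0\le\varphi(e)\le B^2$.
With $H=44R^2B^2$, a long edge gets weight $H+9R\,\varphi(e)+\omega(e)$, and a short edge gets weight $1$.
All weights lie in the stated interval.

Let $P$ be the request of a line $(x,b)$, and let $Q$ be another path with the same ends.
By \cref{lem:rational}, the weight of $P$ is at most $4RH+36R^2B^2+8R\le(4R+1)H$.
So we may assume that $Q$ has exactly $4R$ long edges, one between any two consecutive levels.

The displacements along $P$ and along $Q$ have the same sum.
We may therefore compare the sums of $\varphi$ by comparing the integers $\varphi(e)-2b\,y(e)$ level by level.
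For a connector, this quantity is $(y-b)^2-b^2$, which has its unique minimum at $y=b$.
For a gadget edge, it changes by $2My-1-2b$ when the displacement increases from $y-1$ to $y$.
This change is negative for $y\le c$ and positive for $y>c$, so the unique minimum is at $y=c$.
Thus $P$ attains the minimum at every step.
If $Q$ has a different displacement anywhere, it pays at least $9R$ more through $\varphi$ and saves at most $8R$ through $\omega$.

Otherwise, $Q$ visits the same positions as $P$ on all levels.
It then uses the same connectors.
In each layer, it follows a forward path of the same gadget as $P$, with the same root and sink.
By \cref{lem:rational}, $Q$ is not shorter than $P$.
\end{proof}

For a set $E$ of lines, we call a gadget \emph{covered} if each of its routes is used by a line of $E$.
If a weight function satisfies the requests of $E$, then all routes of the covered gadgets are shortest paths.

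\subsection{Lower bounds for fractional targets}

\begin{theorem}\label{thm:fraction}
There is a constant $c_0>0$ such that for all sufficiently large $n$ and all $n^{-1/2}\le\delta\le1$,
\[
b_\delta(n)\ \ge\ \frac{c_0\,\delta^4\,n^2}{\log^7n\,(\log\log n)^2\,\log^4(2/\delta)}\, .
\]
The bound holds for tame instances.
In particular, $b_\delta(n)=\Omega(n^2/\log^8n)$ for every fixed $\delta>0$.
\end{theorem}
\begin{proof}
We use the layered graph with $k=\lceil3\log n\rceil$ and
\[
R=\Bigl\lceil4K\ln\frac{2e}\delta\Bigr\rceil,\qquad M=\Bigl\lceil\frac{20K\ln(K+1)}\delta\Bigr\rceil,\qquad C=\Bigl\lfloor\frac n{190\,kR^2M}\Bigr\rfloor\, .
\]
As $K=O(\log n)$, we have
\begin{equation}\label{eq:overhead}
kR^2M=O\bigl(\delta^{-1}\log^4n\,\log\log n\,\log^2(2/\delta)\bigr)\, .
\end{equation}
Hence $C\ge1$ for large $n$, and so $C\ge n/(380\,kR^2M)$.
By \eqref{eq:size}, the graph has at most $n$ vertices.
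There are at most $TC\le n^2$ cells, and we give them distinct primes between $n+1$ and $n^3$ as moduli.

Let $N=TC$, so that $|\Lambda|=RB^2=NM/5$, and let $m=\lceil\delta|\Lambda|\rceil$.
The choices of $M$ and $R$ give the two conditions of \cref{lem:cover}, and we use the colorings that it provides.
By \cref{lem:layered}, the instance is tame.

Let an integral weight function satisfy a $\delta$ fraction of the requests, and let $E$ consist of $m$ satisfied lines.
In some layer, more than $m/2$ lines of $E$ pass through covered gadgets.
A gadget is used by at most $M$ lines, so this layer has at least
\[
\frac m{2M}\ge\frac{\delta\,TC}{10}
\]
covered gadgets.
The gadget of the cell $(s,c)$ has its short edges at positions $s$ and $s+c$, so no two gadgets share both.
By \cref{lem:combine} with $n_1=n_2=T$, the bit length is at least $\frac1{200}\delta^2C^2\log n$.
Together with \eqref{eq:overhead}, this gives the claim.
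\end{proof}

\subsection{Weights of polynomial size}

To rule out small weights, a single covered gadget with a large modulus is enough.
We can then afford far fewer cells, and the construction matches \cref{prop:oneroot} up to polylogarithmic factors.

\begin{theorem}\label{thm:bounded}
There is a constant $c_1$ such that for all sufficiently large $n$ and all integers $\beta\ge\log(n+1)$,
\[
\frac1n\ \le\ f_\beta(n)\ \le\ \frac{c_1\,\beta^4\log\beta\,\log^2n}{n}\, .
\]
The upper bound holds for tame instances.
In particular, if $\beta$ is polylogarithmic in $n$, then $f_\beta(n)$ equals $1/n$ up to a polylogarithmic factor.
\end{theorem}
\begin{proof}
The lower bound is \cref{prop:oneroot}.
For the upper bound, we use the layered graph with $k=\beta+1$, all moduli equal to $2^k$, and
\[
R=\bigl\lceil4K\ln(2en^2)\bigr\rceil,\qquad C=1,\qquad M=B=\Bigl\lfloor\frac n{190\,kR^2}\Bigr\rfloor\, .
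\]
Here $K=O(\beta)$ and $kR^2=O(\beta^3\log^2n)$.
If $B=0$, the asserted bound exceeds $1$ for a large enough constant $c_1$, and there is nothing to prove.
Otherwise $B\ge n/(380\,kR^2)$, the graph has at most $n$ vertices, and the instance is tame for all colorings by \cref{lem:layered}.

Let $m=\lceil4KT\ln(K+1)\rceil$.
We choose the colorings so that weights of bit length at most $\beta$ satisfy fewer than $m$ requests.
If $m>|\Lambda|$, any colorings will do.
Otherwise \cref{lem:cover} applies with $N=T$, since $|\Lambda|\le n^2$, and every set of $m$ lines covers some gadget.
If such a set is satisfied by positive integer weights, \cref{lem:divisible} yields a round trip divisible by $2^{\beta+1}$.
Then some weight is at least $2^\beta$, so the bit length exceeds $\beta$.

We conclude that
\[
f_\beta(n)\le\frac{m-1}{RB^2}<\frac{20K\ln(K+1)}B=O\Bigl(\frac{\beta^4\log\beta\,\log^2n}n\Bigr)\, .\qedhere
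\]
\end{proof}

\section{Discussion and further thoughts}\label{sec:discussion}

\subsection{The role of ties}

Our instances are hard only because the ties have to be exact.
Take the rational weights of a tame instance, multiply them by $n$ and round up.
The resulting weights have $O(\log n)$ bits, and every request is within a factor $1+1/n$ of being shortest.
Likewise, our method says nothing about requests that have to be \emph{unique} shortest paths.
Their solutions form an open set, so they cannot force an exact ratio between two weights.

\subsection{Discussion}

We have determined $b_\delta(n)$ up to a polylogarithmic factor for fixed $\delta$, and up to a constant factor when $1-\delta\le1/(640\log n)$.
The exact order for fixed $\delta$ is what remains of Lin's question.

\begin{question}
For fixed $0<\delta<1$, is $b_\delta(n)=\Theta(n^2)$?
\end{question}

We have not tried to optimize the power of the logarithm in \cref{thm:fraction}.
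However, some loss seems inherent in our approach.
Nearly $n^2$ distinct primes need $\Omega(\log n)$ bits each, so a gadget has $\Omega(\log n)$ routes, and we protect it with a comparable number of layers.

The intermediate range of $\delta$ is also open.
Keeping the $\lceil\delta n\rceil$ start vertices with the most satisfied requests and applying \cite[Thm.~1.1]{Lin} gives $b_\delta(n)=O(\delta n^2+n)$, while \cref{thm:fraction} gives $\delta^4n^2$ up to logarithmic factors.
It would be interesting to find the correct dependence on $\delta$.

\end{document}
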